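\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KO}{\mathbf{K}_0}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\title{Curved enhanced KLR algebras and baby Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

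\begin{document}

\begin{abstract}
We give the enhanced KLR algebras of Naisse and Vaz the curvature $\sum_k x_k^\ell$. In every type ADE and for every $\ell\geq2$, their matrix factorizations categorify the generic baby Verma module at a root of unity of order $\ell$. The Chevalley generators act by biadjoint functors, the commutator relations hold between these functors, and the Euler form is the Shapovalov form. The curvature is compatible with the differentials that produce cyclotomic KLR algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a simple Lie algebra of type ADE with positive roots $\Phi^+$. Let $\xi\in\bC$ be such that $\xi^2$ is a primitive $\ell$-th root of unity, with $\ell\geq2$. Inducing a generic character from the Borel subalgebra of the small quantum group gives the baby Verma module
\[
M(\lambda)=u_\xi(\g)\otimes_{b_\xi}\bC[\lambda_i^{\pm1}],
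\]
which is free of rank $\ell^{|\Phi^+|}$ over $\bC[\lambda_i^{\pm1}]$. Its specializations surject onto the simple highest weight modules. For $\slt$ they are also the colors behind the link invariants of~\cite{ADO} and the non-semisimple TQFTs of~\cite{BCGP}.

\subsubsection*{Categorification}
For generic $q$, KLR algebras categorify half of the quantum group~\cite{KL,Ro}, and their cyclotomic quotients categorify the integrable modules~\cite{KK}. Naisse and Vaz~\cite{NV1,NV2} reached Verma modules by adjoining an odd generator. Their enhanced algebra carries a differential $d_\Lambda$ for each dominant weight $\Lambda$, whose homology is the cyclotomic quotient. See~\cite{Gu} for recent work on braidings in this setting.

At roots of unity the usual tool is a $p$-differential, following Khovanov~\cite{Kh}. It has been applied to quantum $\slt$ and its modules~\cite{KQ,EQ,KQS}, to half of quantum $\mathfrak{sl}_3$~\cite{St}, and to link homology~\cite{QRSW}, always for prime order. For arbitrary order the ground ring was categorified in~\cite{LQ}.

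The closest work to ours is by Rizzo and Vaz~\cite{RV}. They construct a $p$-differential on the enhanced nilHecke algebra and obtain the baby Verma module of $\slt$, for $\ell=p$ prime, as a Grothendieck group. They leave two problems open. Their commutator relation is known only in the Grothendieck group. Moreover, their $p$-differential does not commute with $d_\Lambda$, so their construction is not connected to cyclotomic quotients.

\subsubsection*{What this paper does}
The second difficulty is already present on one strand, whichever $p$-differential one chooses (Remark~\ref{rem:pdg}). We therefore replace the $p$-differential by a curvature. Let $A_\nu$ be the enhanced KLR algebra of weight $\nu$ over a field of characteristic zero, let $x_1,\dots,x_n$ be its dots, and put
\[
W=x_1^\ell+\dots+x_n^\ell .
\]
This element is central. Let $\cV_\nu$ be the homotopy category of graded matrix factorizations of $W$ over $A_\nu$. It has grading shifts $q$ and $t_i$, with one $t_i$ for each simple root $\alpha_i$. We solve both problems for these categories, in every type ADE and with no condition on $\ell$.

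\begin{mainthm}
Let $\cV=\bigoplus_\nu\cV_\nu$.
\begin{enumerate}
\item The graded morphism spaces of $\cV$ are finite-dimensional. The category $\cV_\nu$ vanishes unless $\nu=\sum_{\beta\in\Phi^+}m_\beta\beta$ with $0\le m_\beta<\ell$.
\item There are exact functors $\cF_i$ and $\cE_i$ on $\cV$, biadjoint up to shifts. For $i\neq j$ we have $\cE_j\cF_i\cong q^{-(\alpha_i,\alpha_j)}\cF_i\cE_j$. On $\cV_\nu$ the functor $\cE_i\cF_i$ has a filtration with successive quotients
\[
\mathrm{Id}\oplus q^2[1],\qquad q^{-2}\cF_i\cE_i,\qquad t_iq^{-2(\alpha_i,\nu)}\bigl(\mathrm{Id}\oplus q^2[1]\bigr).
\]
\item At $q=\xi$ and $t_i=-\lambda_i^2$, the Grothendieck group of $\cV$ is the baby Verma module $M(\lambda)$, and the Euler form is the Shapovalov form.
\item For each dominant $\Lambda$, the differential $d_\Lambda$ deforms the morphism complexes between a set of generators of $\cV$ into those of a category $\cV^\Lambda$ of matrix factorizations over cyclotomic KLR algebras. Modulo the radical of its Euler form, the Grothendieck group of $\cV^\Lambda$ is the simple $u_\xi(\g)$-module of highest weight $\Lambda$.
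\end{enumerate}
\end{mainthm}

The Grothendieck group in (3) is the ordinary one: we neither complete it nor divide by a radical. We know of no earlier categorification of baby Verma modules in the literature in rank greater than one or for composite $\ell$.

The truncation from Verma to baby Verma has a simple source. KLR algebras are stratified by rings of symmetric polynomials, with one tensor factor for each positive root~\cite{Kato,BKM,Kl}. On each factor $W$ is a nonzero multiple of a power sum, and this power sum has no critical point once there are at least $\ell$ variables. The same power sums are the potentials of Gepner~\cite{Ge} and of Khovanov--Rozansky~\cite{KR}. The filtration in (2) refines the short exact sequence of~\cite[\S5]{NV2} so that it respects the dots. The trace that gives biadjointness is an analogue of the one used for cyclotomic quotients in~\cite{Ka}.

Section~\ref{sec:rem} collects the results we use. Section~\ref{sec:act} proves (2), Section~\ref{sec:K} proves (1) and (3), and Section~\ref{sec:d} proves (4).

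\subsubsection*{Loose ends and speculations}
We do not construct a $p$-dg structure, so the questions of~\cite{RV} are answered in a different framework from the one in which they were asked. In (4) we can dispense with the radical only under an extra hypothesis, which holds for the restricted weights of $\slt$ (Corollary~\ref{cor:exact}). Section~\ref{sec:act} applies to any simply-laced Kac--Moody algebra, but our computation of the Grothendieck group needs type ADE. Finally, we construct no invariant of links or of $3$-manifolds. Biadjointness seems a natural first step in that direction.

\section{Reminders}\label{sec:rem}

Throughout, $\Bbbk$ is a field of characteristic zero. Modules are graded and finitely generated unless stated otherwise, and $q$ shifts degrees up by one. The simple roots are $\alpha_i$ for $i\in I$, with $(\alpha_i,\alpha_i)=2$. Their nonnegative integral span is $Q^+$.

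\subsection{Baby Verma modules}
Let $\mathbf f$ be Lusztig's $\bZ[q^{\pm1}]$-form of half of the quantum group, generated by the divided powers of elements $f_i$~\cite{Lu}. Let $\mathbf f_\xi$ be its specialization at $q=\xi$. The half small quantum group is the subalgebra $\mathbf u\subset\mathbf f_\xi$ generated by the $f_i$. As in~\cite{RV}, we impose no relation on the order of the $K_i$.

The module $M(\lambda)$ is free of rank one over $\mathbf u\otimes\bC[\lambda_i^{\pm1}]$, on a vector $v$. The operator $F_i$ is multiplication by $f_i$, and $K_i$ acts in degree $\nu\in Q^+$ by $\lambda_i\xi^{-(\alpha_i,\nu)}$. The operators $E_i$ are determined by $E_iv=0$ and
\begin{equation}\label{eq:comm}
E_jF_i-F_iE_j=\delta_{ij}\frac{K_i-K_i^{-1}}{\xi-\xi^{-1}} .
\end{equation}
The Shapovalov form is determined by
\begin{equation}\label{eq:shap}
\langle v,v\rangle=1,\qquad \langle F_im,m'\rangle=\langle m,\xi^{-1}K_iE_im'\rangle
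\end{equation}
and the orthogonality of distinct degrees. We take it antilinear in the first variable, with $\overline{\lambda_i}=\lambda_i^{-1}$.

Write $M(\Lambda)$ for the specialization at $\lambda_i=\xi^{\Lambda_i}$, where $\Lambda_i=(\Lambda,\alpha_i)$. The right radical of the form on $M(\Lambda)$ is its maximal proper graded submodule. The quotient is the simple module $L(\Lambda)$.

\subsection{Enhanced KLR algebras}
The KLR algebra $R_n=\bigoplus_{\hgt\nu=n}R_\nu$ is generated by idempotents $e(\bi)$ for $\bi\in I^n$, dots $x_1,\dots,x_n$ of degree $2$, and crossings $\tau_1,\dots,\tau_{n-1}$. The degree of $\tau_ke(\bi)$ is $-(\alpha_{i_k},\alpha_{i_{k+1}})$. We use the relations of~\cite[\S2]{BKM}.

Call \emph{polynomial} any element of the subalgebra generated by the dots and idempotents. Distant crossings commute, and for $f$ polynomial the elements
\[
\tau_kf-s_k(f)\tau_k,\qquad \tau_k^2,\qquad \tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1}
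\]
are polynomial. All relations are invariant under the simultaneous translation $x_k\mapsto x_k+z$. The center $Z_\nu$ of $R_\nu$ consists of the symmetric polynomial elements, and $R_\nu$ is finite over it.

The \emph{enhanced KLR algebra} $A_n=\bigoplus_{\hgt\nu=n}A_\nu$ is the $\mathfrak b$-KLR algebra of~\cite{NV2}. For $n\geq1$ it is generated by $R_n$ and the tight floating dot $\theta$. This element commutes with the dots, the idempotents and the $\tau_k$ for $k\geq2$, and it satisfies
\[
\theta^2=0,\qquad \theta\tau_1\theta\tau_1+\tau_1\theta\tau_1\theta=0 .
\]
There is an extra $\bZ^I$-grading, with shifts $t_i$, in which $\theta e(\bi)$ has degree $t_{i_1}$. The $q$-degree of $\theta$ is zero, and the part of $A_n$ of $t$-degree zero is $R_n$. The algebra $A_n$ has an anti-involution fixing the generators.

Write $|a|$ for the total $t$-degree of $a$, and put $\sigma(a)=(-1)^{|a|}a$. Twisting a graded module by $\sigma$ does not change it, because of the natural isomorphism $m\mapsto(-1)^{|m|}m$.

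Let $S_n=A_n\otimes R_1\subset A_{n+1}$. Thus $S_n$ is the product of the algebras $A_\nu[x]$ over all $\nu$ and all colors $i$ of the last strand, with $x=x_{n+1}$. For $1\le a\le n+1$ put
\[
b_a=\tau_n\cdots\tau_a,\qquad b'_a=\tau_n\cdots\tau_1\,\theta\,\tau_1\cdots\tau_{a-1},
\]
so that $b_{n+1}=1$. We need two results of Naisse and Vaz.

\begin{thm}[{\cite[\S\S3--5]{NV2}}]\label{thm:NV}\leavevmode
\begin{enumerate}
\item $A_{n+1}$ is a free left $S_n$-module with basis $\{b_a,b'_a\}_{1\le a\le n+1}$.
\item Let $\Lambda$ be dominant, and let $R^\Lambda_\nu$ be the quotient of $R_\nu$ by the elements $x_1^{\Lambda_{i_1}}e(\bi)$. There is an odd differential $d_\Lambda$ on $A_\nu$ that vanishes on $R_\nu$ and sends $\theta e(\bi)$ to $\pm x_1^{\Lambda_{i_1}}e(\bi)$. Its homology is $R_\nu^\Lambda$, in $t$-degree zero.
\end{enumerate}
\end{thm}

In (1) we have placed the dots of the last strand at the top of the diagram. Sliding them there from any other position is a unitriangular change of basis over $A_n$. By (1) and induction, $A_\nu$ is finite over the central subalgebra $Z_\nu$, and its total $t$-degrees are at most $\hgt\nu$.

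\subsection{Standard modules}
Fix a convex order on $\Phi^+$. A Kostant partition of $\nu$ is a family $\pi=(m_\beta)$ of nonnegative integers with $\sum m_\beta\beta=\nu$. We call $\pi$ \emph{restricted} if every $m_\beta<\ell$. The following facts are from~\cite{BKM,Kato,Kl,Mc}.

\begin{enumerate}
\item[(S1)] $R_\nu$ has finite global dimension. The Grothendieck group of projective modules over $\bigoplus_\nu R_\nu$ is $\mathbf f$, with product given by induction $\circ$.
\item[(S2)] Up to shift, the simple $R_\nu$-modules $L(\pi)$ are indexed by Kostant partitions. There are a total order on these and standard modules $\Delta(\pi)$ with the following property: $\Delta(\pi)$ is the projective cover of $L(\pi)$ among modules whose simple subquotients are shifts of $L(\pi')$ with $\pi'\le\pi$.
\item[(S3)] For $\beta\in\Phi^+$ we have $\End\Delta(\beta)=\Bbbk[z]$ with $\deg z=2$. The module $\Delta(\beta)$ is free over this ring, with $\Delta(\beta)/z\Delta(\beta)=L(\beta)$. The endomorphism algebra of $\Delta(\beta)^{\circ m}$ is a nilHecke algebra whose dots are the $m$ copies of $z$. The module $\Delta(\pi)$ is the ordered product of indecomposable summands of the $\Delta(\beta)^{\circ m_\beta}$. It is free of finite rank over
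\[
B_\pi=\End\Delta(\pi)=\textstyle\bigotimes_\beta\Sym_{m_\beta},
\]
where $\Sym_m$ denotes the symmetric polynomials in the $m$ copies of $z$.
\item[(S4)] The classes $[\Delta(\pi)]$ form the PBW basis of $\mathbf f$, given by ordered products of divided powers of root vectors. Each non-simple root vector is a $q$-commutator of two root vectors of smaller height.
\end{enumerate}

\subsection{Matrix factorizations}
Let $B$ be a graded algebra with a central element $W$ of degree $q^{2\ell}$. A \emph{matrix factorization} is a sequence of projective modules $P^j$, $j\in\bZ$, with $P^{j+2}=q^{-2\ell}P^j$, together with periodic degree zero maps $d\colon P^j\to P^{j+1}$ such that $d^2=W$. The homotopy category $\MF(B)$ is triangulated, and $[2]=q^{-2\ell}$. Hence $q^{2\ell}=1$ on its Grothendieck group.

Suppose that $B$ is noetherian of finite global dimension and that $W$ is not a zero divisor. Then $P\mapsto\operatorname{coker}(P^{-1}\to P^0)$ is an equivalence
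\begin{equation}\label{eq:sg}
\MF(B)\simeq D^b(B/W)/\operatorname{Perf}(B/W),
\end{equation}
which is linear over the center of $B$. This goes back to Eisenbud, Buchweitz and Orlov. For noncommutative $B$ see~\cite[Theorem C]{Ch}, whose proof applies unchanged to graded modules. We use~\eqref{eq:sg} to regard $B/W$-modules as objects of $\MF(B)$. Every object is then a shift of a module.

\section{The curved enhanced KLR algebra}\label{sec:act}

The element $W=W_\nu=\sum_kx_k^\ell$ lies in $Z_\nu$, so it is central in $A_\nu$.

\begin{defn}
We put $\cV_\nu=\MF(A_\nu)$, where modules are graded by both $q$ and the $t_i$.
\end{defn}

For $\nu=0$ we have $A_0=\Bbbk$ and $W=0$. The object $\Bbbk\in\cV_0$ will be the highest weight vector.

\subsection{A filtration and a trace}
Consider the $S_n$-subbimodule
\[
J_n=S_n+S_n\tau_nS_n\subset A_{n+1},
\]
with $J_0=S_0$. Put $\theta_{n+1}=b'_{n+1}$, so that $\theta_1=\theta$ and $\theta_{n+1}=\tau_n\theta_n\tau_n$.

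For $n\geq1$ let $S'=A_{n-1}\otimes R_1\otimes R_1\subset S_n$. In $S_n\otimes_{S'}S_n$ we let $S'$ act on the left factor through this inclusion, and on the right factor after exchanging its two copies of $R_1$.

\begin{lem}\label{lem:filt}\leavevmode
\begin{enumerate}
\item For $n\geq 1$, the map $f\otimes g\mapsto f\tau_ng$ is a bimodule isomorphism $S_n\otimes_{S'}S_n\to J_n/S_n$.
\item $A_{n+1}/J_n$ is a free left $S_n$-module on $\theta_{n+1}$.
\item For $s\in S_n$ we have $\theta_{n+1}s\equiv\sigma(s)\theta_{n+1}$ modulo $J_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The crossing $\tau_n$ commutes with $A_{n-1}$, and dots slide through it modulo polynomials. So the map in (1) is well defined, and it is clearly onto. By Theorem~\ref{thm:NV}(1) for $n-1$, its source is free as a left $S_n$-module on the elements $1\otimes b$, where $b$ runs over the basis of $A_n$ over $S_{n-1}$. The products $\tau_nb$ are exactly the $b_a$ and $b'_a$ with $a\le n$. This proves (1) and (2).

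We prove (3) by induction, the case $n=0$ being clear. First we claim that
\begin{equation}\label{eq:tJt}
\tau_nJ_{n-1}\tau_n\subset J_n .
\end{equation}
Elements of $S_{n-1}$ slide through $\tau_n$ at the cost of terms with one $\tau_n$ fewer, and those terms lie in $J_n$. So it is enough to treat $\tau_n^2$ and $\tau_n\tau_{n-1}\tau_n$. The first is polynomial, and the second equals $\tau_{n-1}\tau_n\tau_{n-1}$ up to a polynomial. This proves~\eqref{eq:tJt}.

It suffices to check (3) on generators of $S_n$. Idempotents commute with $\theta_{n+1}$. The remaining generators are as follows.
\begin{itemize}
\item If $s\in A_{n-1}$, then $\theta_{n+1}s-\sigma(s)\theta_{n+1}=\tau_n(\theta_ns-\sigma(s)\theta_n)\tau_n$. This lies in $J_n$ by induction and~\eqref{eq:tJt}.
\item Sliding dots gives $[\theta_{n+1},x_n]\equiv\tau_n[\theta_n,x_{n+1}]\tau_n=0$. It also gives $[\theta_{n+1},x_{n+1}]\equiv\tau_n[\theta_n,x_n]\tau_n$, which lies in $J_n$ as before.
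\item For $s=\tau_{n-1}$ we use the braid relation twice. Its error terms contain a single $\tau_n$, so
\[
\tau_{n-1}\theta_{n+1}\equiv\tau_n\tau_{n-1}\tau_n\theta_{n-1}\tau_{n-1}\tau_n=\tau_n\tau_{n-1}\theta_{n-1}\tau_n\tau_{n-1}\tau_n\equiv\theta_{n+1}\tau_{n-1}.
\]
\item For $n=1$ and $s=\theta$, the claim is a defining relation. \qedhere
\end{itemize}
\end{proof}

The anti-involution preserves $S_n$ and $J_n$. Hence the three quotients of the filtration $S_n\subset J_n\subset A_{n+1}$ are free on both sides.

Define $\tr\colon A_{n+1}\to S_n$ by $u\equiv\tr(u)\theta_{n+1}$ modulo $J_n$. It is left $S_n$-linear, and $\tr(us)=\tr(u)\sigma(s)$ for $s\in S_n$.

\begin{lem}\label{lem:frob}
The map $A_{n+1}\to\Hom_{S_n}(A_{n+1},S_n)$, $w\mapsto\tr(-\cdot w)$, is bijective.
\end{lem}

\begin{proof}
The anti-involution gives the right basis
\[
\bar b_c=\tau_c\cdots\tau_n,\qquad \bar b'_c=\tau_{c-1}\cdots\tau_1\,\theta\,\tau_1\cdots\tau_n .
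\]
The trace vanishes on $R_{n+1}$ for reasons of $t$-degree, and hence on $R_{n+1}S_n$. In particular $\tr(b_a\bar b_c)=0$.

Next, $b'_a\bar b_a=\theta_{n+1}$ has trace $1$. If $a<c$, then $\bar b_c$ commutes with $\theta\tau_1\cdots\tau_{a-1}\in A_n$. Thus $b'_a\bar b_c\in R_{n+1}S_n$, and its trace is $0$. So the matrix $(\tr(b'_a\bar b_c))$ is unitriangular. The mirror argument shows the same for $(\tr(b_a\bar b'_c))$.

The Gram matrix of the two bases therefore has a zero diagonal block and two invertible off-diagonal blocks. It is invertible over $S_n$.
\end{proof}

\subsection{Biadjoint functors}
Let $\mathsf K$ be the factorization of $x^\ell$ over $\Bbbk[x]$ given by
\[
\mathsf K^{-1}=q^2\Bbbk[x]\xrightarrow{\ x\ }\mathsf K^0=\Bbbk[x]\xrightarrow{\ x^{\ell-1}\ }\mathsf K^1 .
\]
Since $\ell\geq2$, its reduction modulo $x$ is $\Bbbk\oplus q^2\Bbbk[1]$.

Fix $\nu$ of height $n$ and $i\in I$. Let $e\in A_{\nu+\alpha_i}$ be the sum of the idempotents whose last color is $i$. For $P\in\cV_\nu$, the tensor product $P\boxtimes\mathsf K$ over $\Bbbk$ is a factorization over $A_\nu[x]$ of $W_\nu+x^\ell=eW_{\nu+\alpha_i}$.

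\begin{defn}
We define $\cF_i\colon\cV_\nu\to\cV_{\nu+\alpha_i}$ and $\cE_i\colon\cV_{\nu+\alpha_i}\to\cV_\nu$ by
\[
\cF_iP=A_{\nu+\alpha_i}e\otimes_{A_\nu[x]}(P\boxtimes\mathsf K),\qquad \cE_iP'=eP'/x\,eP' .
\]
We set $\cE_i=0$ on $\cV_\mu$ if $\mu-\alpha_i\notin Q^+$.
\end{defn}

By Theorem~\ref{thm:NV}(1), the terms of $eP'$ are finitely generated and projective over $A_\nu[x]$. So $\cE_iP'$ is indeed an object of $\cV_\nu$. Both functors are exact.

\begin{prop}\label{prop:adj}
For $P\in\cV_\nu$ and $P'\in\cV_{\nu+\alpha_i}$ there are natural isomorphisms
\begin{align*}
\Hom(\cF_iP,P')&\cong\Hom(P,\,q^{-2}\cE_iP'[-1]),\\
\Hom(P',\cF_iP)&\cong\Hom(\cE_iP',\,t_iq^{-2(\alpha_i,\nu)}P).
\end{align*}
\end{prop}

\begin{proof}
Let $H$ be a torsion-free $\Bbbk[x]$-module with an odd operator of square $-x^\ell$. We claim that the surjection of complexes $H\otimes_{\Bbbk[x]}\mathsf K\to H/xH$ is a quasi-isomorphism. Let $g_{-1}$ and $g_0$ be the generators of $\mathsf K$. An element of the kernel has the form $h\otimes g_{-1}+xh'\otimes g_0$. Subtracting the boundary of $\pm h'\otimes g_{-1}$ removes the second term. If $h\otimes g_{-1}$ is a cycle, then $xh=0$, so $h=0$. This proves the claim. The same argument applies when the signs of both curvatures are reversed.

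Put $Q=eP'$. The complex of morphisms from $\cF_iP$ to $P'$ is
\[
\Hom_{A_\nu[x]}(P\boxtimes\mathsf K,Q)=\Hom_{A_\nu}(P,Q)\otimes_{\Bbbk[x]}\mathsf K^\vee .
\]
The dual $\mathsf K^\vee$ is $q^{-2}\mathsf K[-1]$ with the sign of the curvature reversed. So the claim gives the first isomorphism.

The element $\theta_{n+1}e$ has degree $T=t_iq^{-2(\alpha_i,\nu)}$. By Lemma~\ref{lem:frob}, induction from $A_\nu[x]$ is isomorphic to coinduction, shifted by $T$ and twisted by $\sigma$. The twist is harmless. So the complex of morphisms from $P'$ to $\cF_iP$ is
\[
\Hom_{A_\nu[x]}(Q,\,TP\boxtimes\mathsf K)=\Hom_{A_\nu[x]}(Q,\,TP[x])\otimes_{\Bbbk[x]}\mathsf K .
\]
By the claim this is quasi-isomorphic to $\Hom_{A_\nu}(Q/xQ,TP)$.
\end{proof}

\subsection{The commutator relation}

\begin{thm}\label{thm:comm}
For $i\neq j$ we have $\cE_j\cF_i\cong q^{-(\alpha_i,\alpha_j)}\cF_i\cE_j$. On $\cV_\nu$ there are an exact functor $\mathcal G$ and natural distinguished triangles
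\begin{gather*}
\mathrm{Id}\oplus q^2[1]\longrightarrow\mathcal G\longrightarrow q^{-2}\cF_i\cE_i\longrightarrow,\\
\mathcal G\longrightarrow\cE_i\cF_i\longrightarrow t_iq^{-2(\alpha_i,\nu)}\bigl(\mathrm{Id}\oplus q^2[1]\bigr)\longrightarrow .
\end{gather*}
\end{thm}

\begin{proof}
To compute $\cE_j\cF_iP$ we form $A_{n+1}\otimes_{S_n}(P\boxtimes\mathsf K)$, keep the part whose last color is $j$, and reduce modulo the left action of $x_{n+1}$. We apply these steps to the filtration $S_n\subset J_n\subset A_{n+1}$. Its quotients are free on both sides, so we obtain a termwise split filtration of $\cE_j\cF_iP$. Let $\mathcal GP$ be the term coming from $J_n$. It remains to identify the three quotients.

The bimodule $S_n$ contributes only when $i=j$. It then gives $(P\boxtimes\mathsf K)/x=P\oplus q^2P[1]$.

By parts (2) and (3) of Lemma~\ref{lem:filt}, the bimodule $A_{n+1}/J_n$ is $S_n$, twisted by $\sigma$ and shifted by the degree of $\theta_{n+1}$. It gives the same answer, shifted by $t_iq^{-2(\alpha_i,\nu)}$.

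By Lemma~\ref{lem:filt}(1), the middle quotient gives $S_n\otimes_{S'}(P\boxtimes\mathsf K)$, shifted by the degree $-(\alpha_i,\alpha_j)$ of $\tau_n$. Because of the exchange in $S'$, the left action of $x_{n+1}$ is the action of the last dot on $P$. The variable of $\mathsf K$ becomes the dot on the $n$-th strand, along which we induce. Reducing modulo $x_{n+1}$ therefore gives $q^{-(\alpha_i,\alpha_j)}\cF_i\cE_jP$.
\end{proof}

\section{The Grothendieck group of $\cV$ and baby Verma modules}\label{sec:K}

We first work over $R_\nu$, and then restore the floating dot. A subscript $\xi$ on a Grothendieck group means tensoring with $\bC$ along $q\mapsto\xi$. When we say that objects \emph{generate} a category, we allow shifts and cones, but not direct summands.

\subsection{The curvature on standard modules}
Let $\nu\neq0$. Then $W$ is not a zero divisor in $R_\nu$, so~\eqref{eq:sg} applies. Write $p_r$, $h_r$ and $e_r$ for the power sum, complete and elementary symmetric polynomials.

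\begin{lem}\label{lem:W}
The element $W$ acts on $\Delta(\pi)$ as $W_\pi=\sum_\beta c_\beta\,p_\ell^{(\beta)}\in B_\pi$. Here $p_\ell^{(\beta)}$ is the power sum in the factor $\Sym_{m_\beta}$, and every $c_\beta$ is nonzero.
\end{lem}

\begin{proof}
We use the affinization of~\cite{KKK}. Let $R_\beta$ act on $L(\beta)[z]$, with $x_k$ acting as $x_k+z$. Central elements of positive degree vanish on $L(\beta)$. Hence $\sum_kx_k^r$ acts on $L(\beta)[z]$ as $\hgt(\beta)z^r$ for every $r\geq1$.

Taking $r=1$ shows that $zL(\beta)[z]$ lies in the radical, so the head of $L(\beta)[z]$ is $L(\beta)$. By (S2) this module is a quotient of $\Delta(\beta)$. By (S3) the two have the same graded dimension, so they are isomorphic.

Taking $r=\ell$ shows that $W$ acts on $\Delta(\beta)$ as $\hgt(\beta)z^\ell$. On an induction product, $W$ acts as the sum of its actions on the factors. The lemma follows from (S3).
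\end{proof}

\begin{lem}\label{lem:B}
Consider the category $\MF(B_\pi)$ of factorizations of $W_\pi$.
\begin{enumerate}
\item If $\pi$ is not restricted, then $\MF(B_\pi)=0$.
\item If $\pi$ is restricted, then every element of $B_\pi$ of positive degree acts nilpotently on $\MF(B_\pi)$. Moreover, $\KO(\MF(B_\pi))_\xi$ is spanned by the class of $\Bbbk$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $B_\pi$ is polynomial in the elements $e_r^{(\beta)}$, for $1\le r\le m_\beta$. Differentiating $d^2=W_\pi$ shows that every partial derivative of $W_\pi$ acts null-homotopically on every factorization. In $\Sym_m$ we have
\[
\partial p_\ell/\partial e_r=(-1)^{r-1}\ell\,h_{\ell-r}.
\]
If $m\geq\ell$, the derivative with $r=\ell$ is a unit. This proves (1).

If $m<\ell$, then $\Sym_m/(h_{\ell-1},\dots,h_{\ell-m})$ is the cohomology ring of the Grassmannian $\mathrm{Gr}(m,\ell-1)$, so it is finite-dimensional. This proves the first assertion of (2).

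For the second, let $N$ be a $B_\pi/W_\pi$-module and let $y=e_r^{(\beta)}$. Multiplication by $y$ gives
\[
(1-q^{2r})[N]=[N/yN]-q^{2r}[\ker(y|_N)].
\]
Since $r<\ell$, we have $\xi^{2r}\neq1$. So $[N]$ is a combination of classes of subquotients of $N$ that are killed by $y$. Repeating this for each generator, we arrive at sums of shifts of $\Bbbk$.
\end{proof}

\begin{prop}\label{prop:gen}
The functors $\Delta(\pi)\otimes_{B_\pi}-$ induce exact $Z_\nu$-linear functors
\[
\MF(B_\pi)\to\MF(R_\nu).
\]
Their images, for $\pi$ restricted, generate $\MF(R_\nu)$.
\end{prop}

\begin{proof}
By (S3) and Lemma~\ref{lem:W}, the functor is exact and sends $B_\pi/W_\pi$-modules to $R_\nu/W$-modules. The element $W$ acts injectively on $\Delta(\pi)$. So a finite projective resolution of $\Delta(\pi)$ reduces modulo $W$ to a resolution of $\Delta(\pi)/W\Delta(\pi)$. Hence perfect complexes go to perfect complexes, and~\eqref{eq:sg} gives the induced functor.

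Let $M$ be an $R_\nu/W$-module, and let $\pi$ be maximal such that a shift of $L(\pi)$ is a subquotient of $M$. Then $N=\Hom(\Delta(\pi),M)$ is a $B_\pi/W_\pi$-module, and it is finitely generated because it is finite over $Z_\nu$. Consider the evaluation map
\[
\Delta(\pi)\otimes_{B_\pi}N\longrightarrow M .
\]
By (S2), $\Hom(\Delta(\pi),-)$ is exact on the modules involved, and it turns this map into an isomorphism. So the kernel and cokernel involve only $L(\pi')$ with $\pi'<\pi$. Both are killed by $W$.

By induction on $\pi$, the images of all the functors generate $\MF(R_\nu)$. Those with $\pi$ not restricted are zero by Lemma~\ref{lem:B}(1).
\end{proof}

By (S1), an $R_\nu$-module has a class in $\mathbf f$. The class of a projective $R_\nu/W$-module is divisible by $1-q^{2\ell}$. Through~\eqref{eq:sg} we obtain a linear map
\[
\cl\colon\KO(\MF(R_\nu))_\xi\longrightarrow\mathbf f_\xi,\qquad \cl(P)=[P^0]-[P^1].
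\]
For $\nu=0$ the same formula defines an isomorphism onto $\bC$.

Write $P\circ\mathsf K_i$ for the induction of $P\boxtimes\mathsf K$ to $R_{\nu+\alpha_i}$. Then
\begin{equation}\label{eq:clF}
\cl(P\circ\mathsf K_i)=(1-\xi^2)\cl(P)f_i .
\end{equation}

\begin{prop}\label{prop:KR}
The map $\cl$ is an isomorphism from $\bigoplus_\nu\KO(\MF(R_\nu))_\xi$ onto $\mathbf u$. This space has dimension $\ell^{|\Phi^+|}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:gen} and Lemma~\ref{lem:B}(2), the source is spanned by the classes of the modules $\Delta(\pi)\otimes_{B_\pi}\Bbbk$ with $\pi$ restricted. The Koszul resolution of $\Bbbk$ over $B_\pi$ gives
\[
\cl\bigl(\Delta(\pi)\otimes_{B_\pi}\Bbbk\bigr)=\prod_\beta\prod_{r=1}^{m_\beta}(1-\xi^{2r})\cdot[\Delta(\pi)].
\]
The scalar is nonzero, and the classes $[\Delta(\pi)]$ are linearly independent by (S4). So $\cl$ is injective, and its image has the $\ell^{|\Phi^+|}$ restricted PBW elements as a basis.

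By~\eqref{eq:clF} the image contains $\mathbf u$. Conversely, the root vectors lie in $\mathbf u$ by (S4). So do their divided powers of exponent $m<\ell$, because the quantum factorial $[m]!$ does not vanish at $\xi$.
\end{proof}

\subsection{Restoring the floating dot}

\begin{prop}\label{prop:KA}
The objects $A_\nu\otimes_{R_\nu}P$, for $P\in\MF(R_\nu)$, generate $\cV_\nu$. They induce an isomorphism
\[
\KO(\MF(R_\nu))\otimes\bZ[t_i^{\pm1}]\cong\KO(\cV_\nu).
\]
\end{prop}

\begin{proof}
The ideal $A_+$ of elements of positive $t$-degree is nilpotent, and $A_\nu=R_\nu\oplus A_+$. So every projective $A_\nu$-module is a finite sum of $t$-shifts of modules induced from projective $R_\nu$-modules.

For $P\in\cV_\nu$, let $P_{\le h}$ be the submodule generated by the elements of total $t$-degree at most $h$. It is termwise a direct summand. It is stable under $d$, because $d$ preserves $t$-degrees. The quotient $P_{\le h}/P_{\le h-1}$ is generated in the single total degree $h$, so it is induced from $R_\nu$ together with its differential.

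This proves generation, and hence surjectivity on Grothendieck groups. The functor $P\mapsto P/A_+P$ provides a left inverse.
\end{proof}

\begin{cor}\label{cor:fin}
The category $\cV_\nu$ vanishes if $\nu$ has no restricted Kostant partition. For $P,P'\in\cV_\nu$, the space
\[
\bigoplus_{j=0,1}\ \bigoplus_s\Hom(sP,P'[j])
\]
is finite-dimensional, where $s$ runs over the monomials in $q^{\pm1}$ and the $t_i^{\pm1}$.
\end{cor}

\begin{proof}
The case $\nu=0$ is clear, so let $\nu\neq0$. The first assertion follows from Propositions~\ref{prop:gen} and~\ref{prop:KA}.

By the same propositions and Lemma~\ref{lem:B}(2), each $z\in Z_\nu$ of positive degree acts nilpotently on each member of a set of generators of $\cV_\nu$. This property passes to cones, so it holds for every object. The displayed space is a finitely generated $Z_\nu$-module on which every such $z$ is nilpotent. It is therefore finite-dimensional.
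\end{proof}

\subsection{The baby Verma module}
Put
\[
V=\bigoplus_\nu\KO(\cV_\nu)\otimes_{\bZ[q^{\pm1},t_i^{\pm1}]}\bC[\lambda_i^{\pm1}],\qquad q\mapsto\xi,\quad t_i\mapsto-\lambda_i^2 .
\]
By Corollary~\ref{cor:fin}, we can define the Euler form on $\cV_\nu$ by
\[
\chi(P,P')=\sum_{j=0,1}\sum_s(-1)^j\dim\Hom(sP,P'[j])\,s .
\]
It is additive on triangles modulo $q^{2\ell}-1$, so it gives a sesquilinear form on $V$.

Let $K_i$ act on the summand $V_\nu$ by $\lambda_i\xi^{-(\alpha_i,\nu)}$, and set
\[
F_i=\frac{[\cF_i]}{1-\xi^2},\qquad E_i=-\frac{K_i^{-1}[\cE_i]}{\xi-\xi^{-1}} .
\]

\begin{thm}\label{thm:main}
These operators make $V$ a $u_\xi(\g)$-module. There is an isomorphism $V\cong M(\lambda)$ that sends $[\Bbbk]$ to $v$ and the Euler form to the Shapovalov form.
\end{thm}

\begin{proof}
Propositions~\ref{prop:KR} and~\ref{prop:KA} identify $V$ with $\mathbf u\otimes\bC[\lambda_i^{\pm1}]$. We have
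\[
\cF_i(A_\nu\otimes_{R_\nu}P)=A_{\nu+\alpha_i}\otimes_{R_{\nu+\alpha_i}}(P\circ\mathsf K_i),
\]
so~\eqref{eq:clF} shows that $F_i$ is right multiplication by $f_i$. Composing with the anti-automorphism of $\mathbf u$ that fixes the $f_i$, we obtain a linear isomorphism $V\cong M(\lambda)$. It sends $[\Bbbk]$ to $v$ and intertwines the $F_i$ and the $K_i$.

By Theorem~\ref{thm:comm}, on $V_\nu$ we have
\[
[\cE_j][\cF_i]-\xi^{-(\alpha_i,\alpha_j)}[\cF_i][\cE_j]=\delta_{ij}(1-\xi^2)(1-K_i^2).
\]
Multiply on the left by $K_j^{-1}$ and use $[\cF_i]K_j^{-1}=\xi^{-(\alpha_i,\alpha_j)}K_j^{-1}[\cF_i]$. The result is~\eqref{eq:comm}. Also $E_i[\Bbbk]=0$. These two conditions determine the $E_i$ on $M(\lambda)$, so the isomorphism intertwines them too. In particular all relations of $u_\xi(\g)$ hold on $V$.

Finally, $\chi(\Bbbk,\Bbbk)=1$. By Proposition~\ref{prop:adj},
\[
\chi(F_im,m')=\frac{-\xi^{-2}}{1-\xi^{-2}}\,\chi(m,[\cE_i]m')=\chi(m,\xi^{-1}K_iE_im'),
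\]
which is~\eqref{eq:shap}.
\end{proof}

\section{The differentials $d_\Lambda$}\label{sec:d}

\subsection{Cyclotomic quotients}
Fix a dominant weight $\Lambda$. For $P\in\MF(R_\nu)$ write
\[
P^A=A_\nu\otimes_{R_\nu}P,\qquad P^\Lambda=R^\Lambda_\nu\otimes_{R_\nu}P .
\]
The objects $P^A$ generate $\cV_\nu$ by Proposition~\ref{prop:KA}. Let $\cV_\nu^\Lambda$ be the full triangulated subcategory of $\MF(R^\Lambda_\nu)$ generated by the objects $P^\Lambda$, and put $\cV^\Lambda=\bigoplus_\nu\cV^\Lambda_\nu$.

The complex of morphisms of all degrees from $P^A$ to $Q^A$ is
\[
H(P,Q)=\Hom_{R_\nu}(P,A_\nu\otimes_{R_\nu}Q).
\]
Call its differential $D$. Since $d_\Lambda$ is a map of $R_\nu$-bimodules, it acts on $H(P,Q)$. With the usual sign it anticommutes with $D$ and satisfies the Leibniz rule for composition. We regrade by replacing $t_i$ with $q^{2\Lambda_i}[1]$, so that $d_\Lambda$ has the same degree as $D$.

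\begin{thm}\label{thm:d}\leavevmode
\begin{enumerate}
\item The projection $A_\nu\to R^\Lambda_\nu$ induces a quasi-isomorphism from $(H(P,Q),D+d_\Lambda)$ to the complex of morphisms from $P^\Lambda$ to $Q^\Lambda$. It is compatible with composition. In particular, there is a spectral sequence from the morphisms $P^A\to Q^A$ in $\cV$ to the morphisms $P^\Lambda\to Q^\Lambda$ in $\cV^\Lambda$.
\item The assignment $[P^A]\mapsto[P^\Lambda]$ defines a surjection $M(\Lambda)\to\KO(\cV^\Lambda)_\xi$ that takes the Shapovalov form to the Euler form. Modulo the radical of the Euler form, it is the projection $M(\Lambda)\to L(\Lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
The terms of $P$ and $Q$ are projective. So by Theorem~\ref{thm:NV}(2), the homology of $H(P,Q)$ with respect to $d_\Lambda$ is $\Hom_{R^\Lambda_\nu}(P^\Lambda,Q^\Lambda)$, concentrated in $t$-degree zero. Only finitely many $t$-degrees occur in $H(P,Q)$, so both spectral sequences of this double complex converge. One gives the quasi-isomorphism, and the other is the spectral sequence in (1).

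For (2), Proposition~\ref{prop:KA} and Theorem~\ref{thm:main} identify $M(\Lambda)$ with $\bigoplus_\nu\KO(\MF(R_\nu))_\xi$. The functor $P\mapsto P^\Lambda$ is exact, so it induces the stated map. The map is onto by the definition of $\cV^\Lambda$.

Taking Euler characteristics in (1) shows that $\chi(P^\Lambda,Q^\Lambda)$ is the value of $\chi(P^A,Q^A)$ at $t_i=-\xi^{2\Lambda_i}$. By Theorem~\ref{thm:main}, this is the Shapovalov form of $M(\Lambda)$. The quotient by its radical is $L(\Lambda)$.
\end{proof}

\begin{cor}\label{cor:exact}
Suppose that the maximal proper graded submodule of $M(\Lambda)$ is $\sum_i\mathbf u\,F_i^{\Lambda_i+1}v$. Then $\KO(\cV^\Lambda)_\xi\cong L(\Lambda)$. This applies to $\g=\slt$ and every $\Lambda$ with $0\le\Lambda<\ell$.
\end{cor}

\begin{proof}
We have
\[
(P\circ\mathsf K_i)^\Lambda=R^\Lambda_{\nu+\alpha_i}e\otimes_{R_\nu^\Lambda[x]}(P^\Lambda\boxtimes\mathsf K).
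\]
So the kernel of the surjection in Theorem~\ref{thm:d}(2) is stable under the $F_i$. It contains $F_i^{\Lambda_i+1}v$, because $R^\Lambda_{(\Lambda_i+1)\alpha_i}=0$. It is also contained in the radical, because the surjection preserves the forms. Under the hypothesis it therefore equals the radical.

For $\slt$ and $0\le\Lambda<\ell$, the radical is spanned by the vectors $F^nv$ with $n>\Lambda$, so the hypothesis holds.
\end{proof}

\subsection{Comparison with $p$-differentials}

\begin{rem}\label{rem:pdg}
Take $\g=\slt$ and work over a field of characteristic $p$. Then $A_1$ has basis $\{x^k,x^k\theta\}_{k\geq0}$, and $d_N\theta=\pm x^N$.

Let $\partial$ be a derivation of $q$-degree $2$ that preserves the $t$-degree and extends the Khovanov--Qi derivation $\partial x=x^2$. For degree reasons $\partial\theta=cx\theta$ for some scalar $c$. Evaluating on $\theta$ shows that $\partial$ commutes with $d_N$ exactly when $c=N$.

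In that case $\partial(x^k\theta)=(k+N)x^{k+1}\theta$. Let $m\in\{0,\dots,p-1\}$ be the residue of $1-N$. Up to contractible summands, the $p$-complex $A_1$ is spanned by $1$ and $\theta,x\theta,\dots,x^{m-1}\theta$. Its Euler characteristic is
\[
1+t\,(1+q^2+\dots+q^{2(m-1)}).
\]
In~\cite{RV} this $p$-complex computes $EFv$, and the action constructed there has the value $1+t$. The two agree only when $p$ divides $N$. So for all other $N$, no $p$-differential of this kind gives that action and also commutes with $d_N$. The curvature avoids the conflict because it does not involve $\theta$.
\end{rem}

\end{document}
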